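\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{{\sf e}}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Dom}{Dom}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Exact isoperimetry in the integer plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isoperimetric problem in a Cayley graph asks for the least boundary of a
set of given size. For $\Z^2$ it has been solved asymptotically for all
generating sets, but exactly only for special ones. We show that for
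\emph{every finite generating set}, and for both vertex and edge boundary, the
largest volume enclosed by boundary $n$ is eventually a quasi-polynomial. This
gives a closed formula for the isoperimetric function. We also show that
\emph{finitely many orderings} of $\Z^2$ supply optimal sets of every size, where
Barber and Erde had asked for one and one is known not to suffice. The method
adapts the shapes that Duchin and Shapiro introduced for geodesics in the
Heisenberg group.
\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric function of a Cayley graph records how small the boundary of
a set of $m$ vertices can be. Its order of magnitude depends only on the group,
and for $\Z^2$ that order is $\sqrt m$. Anything finer depends on the generators.

Let $S\subset\Z^2\setminus\{0\}$ be a finite set, not necessarily symmetric,
that generates $\Z^2$ as a group. The \emph{edge boundary} of a finite set $A$
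is the number of pairs $(a,s)\in A\times S$ with $a+s\notin A$, and its
\emph{vertex boundary} is $|(A+S)\setminus A|$. Fix either one, denote it by
$\partial A$, and put
$$\Phi(m)=\min\{\partial A:|A|=m\},\qquad V(n)=\max\{|A|:\partial A\le n\}.$$
A set is \emph{optimal} if $\partial A=\Phi(|A|)$. The \emph{Wulff polygon} $W$
is $\sum_{s\in S}[0,s]$ for edge boundary and $\conv(S\cup\{0\})$ for vertex
boundary. We write $w$ for its area and $W_0$ for its translate with centroid
at the origin.

Ruzsa \cite{ruzsa} proved that $\Phi(m)\sim2\sqrt{wm}$ for vertex boundary,
and Barber and Erde \cite{BE} proved the same for edge boundary. For some
particular graphs much more is known. In 1976, for instance, Harary and Harborth
\cite{HH} found that $\Phi(m)=2\lceil2\sqrt m\,\rceil$ for edge boundary in the
square grid. Such formulas have been obtained by compressions or inductions
fitted to the graph at hand, and the exact problem for arbitrary generators has
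remained open. We show that there is always a formula of this kind. Write
$\lceil t\rceil_{r,N}$ for the least integer that is at least $t$ and congruent
to $r$ modulo $N$.

\begin{theorem}\label{thm:main}
For every finite generating set of $\Z^2$ and either boundary, $V(n)$ is
eventually a quasi-polynomial, so $\sum V(n)x^n$ is a rational function.
There are an integer $N$ and rational numbers $\beta_r,\gamma_r$ such that, for
all large $m$,
$$\Phi(m)=\min_{0\le r<N}\Bigl\lceil\gamma_r+2\sqrt{w(m+\beta_r)}\,\Bigr\rceil_{r,N}.$$
\end{theorem}

The proof also produces optimal sets. Barber and Erde \cite{BE} asked whether
they can always be taken to be the initial segments of one ordering of the
lattice. They cannot \cite{BW,SS}, but in the plane the failure is finite.

\begin{theorem}\label{thm:chains}
For every finite generating set of $\Z^2$ and either boundary, there are a
constant $C$ and optimal sets $A^m$ of every size $m$ such that
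$$(t-C)W_0\cap\Z^2\subset A^m\subset(t+C)W_0,\qquad t=\sqrt{m/w}.$$
These sets form finitely many chains under inclusion. Hence there are finitely
many orderings of $\Z^2$ such that, for each $m$, the first $m$ points in one of
them form an optimal set.
\end{theorem}

Here $sW_0$ is understood to be empty when $s\le0$. The last section treats
sumsets, F\o lner functions and the $m^{3/4}$ fluctuation law. Our results
concern rank two only.

\subsection{Literature}

The following are the best-known exact solutions in $\Z^2$.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
Graph & Boundary & Solution\\ \hline
square grid & edge & $2\lceil2\sqrt m\,\rceil$ \cite{HH}\\
triangular grid & edge & $2\lceil\sqrt{12m-3}\,\rceil$ \cite{HH}\\
king's graph & edge & $2\lceil\sqrt{28m-12}\,\rceil$ \cite{brass}\\
triangular, distances $1$ and $\sqrt3$ & edge & one ordering \cite{SS}\\
square grid & vertex & one ordering \cite{WW}\\
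king's graph & vertex & one ordering \cite{VR}\\
{\bf any generating set} & {\bf either} & Theorems \ref{thm:main} and \ref{thm:chains}
\end{tabular}
\end{center}
\medskip

For general generating sets, the strongest earlier result we know is the
stability theorem of Barber, Erde, Keevash and Roberts \cite{BEKR}, which bounds
the symmetric difference between a nearly optimal set and a dilate of $W$. It
holds in every rank, but does not determine $\Phi$ exactly. On nesting, Briggs
and Wells \cite{BW} found generating sets of $\Z$ with no optimal ordering, and
showed that in $\Z$ one ordering works for all large sizes. Strachan and
Swanepoel \cite{SS} showed that even this eventual form fails for edge boundary
in every higher rank.

Our strategy comes from Duchin and Shapiro's proof that the Heisenberg group
has rational growth for all generating sets \cite{DS}. That proof rests on an
exact solution of an isoperimetric problem for lattice \emph{paths}. The paths
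of greatest area at a given length fall into finitely many \emph{shapes}, on
which length is linear and area is quadratic. The shapes are compared over
polyhedral families in the sense of Benson \cite{benson}, and smaller areas
are reached by chipping away. We carry out the same plan for \emph{sets}.

\section{Outline}

Call $A$ \emph{maximal} if $|A|=V(\partial A)$. These sets take the place of
the highest-height paths of \cite{DS}. The difficulty is that the boundary of a
set does not come as a word whose letters can be reordered. In a nonplanar
graph it could be thick or branched. Most of the work goes into showing that
this does not happen.

Section~\ref{sec:models} studies infinite sets, called models, that look like
the sides and corners of a polygon. In Section~\ref{sec:straight} we show that
a maximal set agrees with a model near all but boundedly many points, and that
it has boundedly many corners. Its boundary is therefore a bounded union of
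arithmetic progressions, which is what we mean by a shape
(Section~\ref{sec:shapes}). In Section~\ref{sec:best} we pick out the best
parameters for each shape and prove Theorem~\ref{thm:main}.
Theorem~\ref{thm:chains} follows in Section~\ref{sec:track}.

\subsection{Example: shapes for a box}

Take vertex boundary with $S\cup\{0\}=\{0,1,2\}\times\{0,1,2,3\}$. Suppose a
nonempty set $A$ meets $a$ columns and $b$ rows. Adding the horizontal side of
the box and then the vertical side shows that $\partial A\ge3a+2b+6$, with
equality for a rectangle. So one shape suffices, with linear boundary and
quadratic volume $ab$. For large $n$,
$$V(n)=\max\{ab:3a+2b\le n-6\}=\tfrac1{24}\bigl((n-6)^2-\delta_n^2\bigr),$$
where $\delta_n$ is the distance from $5(n-6)$ to $12\Z$.

In particular $V$ is eventually strictly increasing, so $\Phi(V(n))=n$ and
$\Phi(V(n)+1)=n+1$. An optimal set of size $V(n)$ must be the full product of
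its columns and rows, with $3a+2b+6=n$. Any additional point opens a new row or
column and raises the boundary to at least $n+2$. Thus a single ordering cannot
suffice for vertex boundary either, even for large sizes.

\section{Background}

\subsection{Boundaries as sumsets}

Both boundaries have the form
$$\partial A=\sum_{j=1}^k\bigl(|A+B_j|-|A|\bigr),$$
where the $B_j$ are finite sets that contain $0$ and together generate $\Z^2$.
For edges take the sets $\{0,s\}$, and for vertices take the single set
$S\cup\{0\}$. In both cases $W=\sum_j\conv B_j$.

Let $Q_r=\{-r,\dots,r\}^2$, and fix $\rho\ge1$ with all $B_j\subset Q_\rho$.
We call a set \emph{constant} on a region if its indicator function is constant
there. Positive constants $c,C,K$ may change from line to line. They depend only
on the $B_j$ and on parameters fixed beforehand, never on $A$ or $n$.

We have $\partial A=\sum_x\epsilon_A(x)$, where
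$$\epsilon_A(x)=\sum_j\Bigl(\max_{b\in B_j}\one_A(x-b)-\one_A(x)\Bigr)\in[0,k].$$
This density depends only on the pattern of $A$ in $x+Q_\rho$, and it vanishes
when $A$ is constant there.

\begin{lemma}[Basic estimates]\label{lem:basic}
Let $A$ be finite.
\begin{enumerate}
\item[(a)] For each $r$, there are at most $C\,\partial A$ points $x$ such that
$A$ is not constant on $x+Q_r$.
\item[(b)] $A$ meets at most $C\,\partial A$ rows and columns. For large $n$,
$cn^2\le V(n)\le Cn^2$.
\item[(c)] Deleting the last point of $A$ in a translation-invariant total order
does not increase $\partial A$. Hence $\Phi(m)=\min\{n:V(n)\ge m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in B_j$ we have $|A\triangle(A+u)|=2|(A+u)\setminus A|\le2\,\partial A$.
These vectors generate $\Z^2$, so the triangle inequality gives
$|A\triangle(A+u)|\le C_u\,\partial A$ for every $u$. This proves (a). Each row
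or column meeting $A$ contains a point counted in (a) with $r=1$, which gives
(b) apart from the lower bound. That bound comes from squares. For (c), deleting
the last point $a$ removes $a+\max B_j$ from each $A+B_j$.
\end{proof}

\subsection{The asymptotic problem}

The following is used only to identify the leading coefficient of $V$ and the
limiting polygon. Part (b) is the qualitative form of the main theorems of
\cite{BEKR}.

\begin{theorem}[\cite{ruzsa,BE,BEKR}]\label{thm:asym}
For either boundary:
\begin{enumerate}
\item[(a)] $\Phi(m)\sim2\sqrt{wm}$.
\item[(b)] If $|A_i|\to\infty$ and $\partial A_i\sim2\sqrt{w|A_i|}$, then there
are translates $P_i$ of $\sqrt{|A_i|/w}\,W$ with
$|A_i\triangle(P_i\cap\Z^2)|=o(|A_i|)$.
\end{enumerate}
\end{theorem}

\subsection{Polyhedral families}

A \emph{polyhedral family} is a sequence of sets $P(n)\subset\Z^M$ such that
$\{(p,n):p\in P(n)\}$ is a finite union of sets, each defined by finitely many
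integer linear inequalities and congruences. By Presburger's elimination of
quantifiers \cite{pres}, every family defined by a first-order formula in
$(\Z,+,<)$ is polyhedral.

\section{Plane geometry lemmas}\label{sec:models}

Let $\NN$ be the finite set of primitive integer linear functionals $\nu$ whose
maximum on some $B_j$ is attained at two or more points. These are the outer
normals to the sides of $W$. On each line $\ker\nu$, $\nu\in\NN$, fix a pair of
nonzero vectors $\pm g$ that are integer multiples of all the nonzero vectors of
$\bigcup_j(B_j-B_j)$ on that line. Let $\DD$ be the set of these \emph{steps},
and fix $d$ with $\DD\subset Q_d$.

\begin{definition}
A \emph{direction set} is a set $G=\bigcup_j(B_j-b_j)\setminus\{0\}$, for some
choice of points $b_j\in B_j$. A point $z$ is \emph{$G$-addable} to a set $I$ if
$z\notin I$ and $z+G\subset I$. A \emph{model} is a set $I\subset\Z^2$ such that,
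for some direction set $G$, we have $I+G\subset I$ and no point is $G$-addable
to $I$.
\end{definition}

There are finitely many direction sets, and each generates $\Z^2$ as a group.
Suppose a primitive functional $\nu$ is nonpositive on $G$. Then each $b_j$
maximizes $\nu$ on $B_j$. So
\begin{equation}\label{eq:normal}
\nu\in\NN\iff\nu\text{ vanishes on some element of }G.
\end{equation}
Let $I$ be a model for $G$, and let $\Sigma$ be the monoid generated by $G$, so
that $I+\Sigma\subset I$. There are three possibilities for the cone spanned by
$G$.

\begin{itemize}
\item \emph{The plane.} Then $\Sigma=\Z^2$, and $I$ is empty or everything.
\item \emph{A half-plane.} Then $\Sigma$ contains both steps $\pm g$ on its
boundary line, and $I+g=I$.
\item \emph{A sector} $\{\nu_1\le0,\ \nu_2\le0\}$, with $\nu_1,\nu_2\in\NN$.
Then $\Sigma$ contains steps $g_1,g_2$ with $\nu_i(g_i)=0$, $\nu_1(g_2)<0$ and
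$\nu_2(g_1)<0$.
\end{itemize}

In the sector case, each element of $G$ has a positive multiple in
$\N g_1+\N g_2$, so $\Sigma$ is a finite union of translates of
$\N g_1+\N g_2$. Also $\Sigma$ maps onto the finite group
$\Z^2/(\Z g_1+\Z g_2)$. Hence there is $C_0$ such that
\begin{equation}\label{eq:deep}
u\in\Z^2,\quad\nu_1(u)\le-C_0,\quad\nu_2(u)\le-C_0\quad\Longrightarrow\quad u\in\Sigma.
\end{equation}

\begin{lemma}[Filling]\label{lem:fill}
Let $I$ be a model whose cone is a sector.
\begin{enumerate}
\item[(a)] If $z+sg_1\in I$ and $z+s'g_2\in I$ for some $s,s'\in\N$, then $z\in I$.
\item[(b)] If $x,y\in I$, then $y+\Z g_1$ contains a point $z\in I$ with
$|\nu_2(z)-\nu_2(x)|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $I$ contains $z+sg_1+\Sigma$ and $z+s'g_2+\Sigma$, so
$(z+\Sigma)\setminus I$ is finite. If it were nonempty, a point of it minimizing
$\nu_1+\nu_2$ would be addable.

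(b) Choose $z\in y+\Z g_1$ with $\nu_2(z)\le\nu_2(x)-C_0$ and $\nu_2(z)$ as
large as possible. For large $s$ we have $z+sg_1\in I$, and also
$z+sg_2\in x+\Sigma\subset I$ by \eqref{eq:deep}. Now apply (a).
\end{proof}

Say that a set $I$ is \emph{$(r,g)$-straight at $x$} if
$\one_I(z-g)=\one_I(z)=\one_I(z+g)$ for all $z\in x+Q_r$. It is
\emph{$r$-straight at $x$} if this holds for some $g\in\DD$.

\begin{lemma}[Sides and corners]\label{lem:models}
The following hold uniformly over all models $I$.
\begin{enumerate}
\item[(a)] There is $r_0\ge2\rho$ such that, if $\nu\in\NN$ and $x\in I$
maximizes $\nu$ on $I\cap(x+Q_{r_0})$, then $x$ maximizes $\nu$ on $I$.
\item[(b)] For each $r$ there is $r'$ such that, if $I$ is not $r$-straight at
$x$, then for some $\nu\in\NN$ the maximizers of $\nu$ on $I$ have an endpoint
in $x+Q_{r'}$.
\item[(c)] For each $r$ there is $r''$ such that, if $I$ is $(r'',g)$-straight
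and $(r'',g')$-straight at $x$ for nonparallel steps $g,g'$, then $I$ is
constant on $x+Q_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $y\in I$ has $\nu(y)>\nu(x)$. We find such a point at bounded
distance from $x$. If $\nu(h)>0$ for some $h\in G$, take $x+h$. Otherwise
\eqref{eq:normal} shows that the cone is the half-plane $\{\nu\le0\}$, or a
sector with $\nu=\nu_1$, say. Choose $h\in G$ with $\nu(h)<0$. Adding copies of
$h$ to $y$, we may assume $0<\nu(y)-\nu(x)\le|\nu(h)|$. The line
$y+\ker\nu$ then contains a point of $I$ near $x$, by periodicity in the first
case and by Lemma~\ref{lem:fill}(b) in the second.

(b) The cone must be a sector. For $i=1,2$ there is $z_i\in x+Q_{r+d}$ with
$z_i\notin I$ and $z_i+g_i\in I$. By Lemma~\ref{lem:fill}(a), no point
$z_2+sg_1$ with $s\in\N$ lies in $I$. By \eqref{eq:deep}, it follows that
$\nu_1<\nu_1(z_2)+C_0$ on $I$. Likewise $\nu_2<\nu_2(z_1)+C_0$ on $I$.

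Let $y\in I$ maximize $\nu_1$ and, subject to that, $\nu_2$. Then
$\nu_1(y)\ge\nu_1(z_1+g_1)$, and Lemma~\ref{lem:fill}(b) gives
$\nu_2(y)\ge\nu_2(z_1+g_1)-C$. So both $\nu_1(y-x)$ and $\nu_2(y-x)$ are bounded
in terms of $r$, and $y$ is the required endpoint.

(c) Fix a finite set $\Sigma_0\subset\Sigma$ representing all classes modulo
$\Lambda=\Z g+\Z g'$. If $r''$ is large, any two points of $x+Q_r+\Sigma_0$ or
$x+Q_r$ that are congruent modulo $\Lambda$ are joined by steps $\pm g,\pm g'$
inside $x+Q_{r''}$. Let $y,z\in x+Q_r$ with $y\in I$. Choose $\sigma\in\Sigma_0$
with $y+\sigma\equiv z$. Then $y+\sigma\in I$, and so $z\in I$.
\end{proof}

\section{Maximal sets are mostly straight}\label{sec:straight}

Throughout this section $A$ is a maximal set and $n=\partial A$.

\subsection{Adding and stretching}

\begin{lemma}[No addable points]\label{lem:add}
No point is $G$-addable to $A$, for any direction set $G$.
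\end{lemma}

\begin{proof}
Suppose $z$ is addable. For $b\in B_j\setminus\{b_j\}$ we have
$z+b=(z+b-b_j)+b_j\in A+B_j$. So adding $z$ enlarges each $A+B_j$ by at most one
point. The volume goes up and the boundary does not, contrary to maximality.
\end{proof}

\begin{lemma}[Stretching]\label{lem:stretch}
For each $\lambda$ there is $K$ such that every finite set $X$ with
$|X|\ge|A|-\lambda n$ has $\partial X\ge n-K$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large and $\partial X\le n$. Then $|X|\ge cn^2$. We
claim that any $X$ with these two bounds can be changed into a set $X'$ with
$$|X'|\ge|X|+c'n,\qquad\partial X'\le\partial X+K_0,$$
where $c'>0$ and $K_0$ are constants. Granting this, take an integer
$s>\lambda/c'$. If $\partial X\le n-sK_0$, then $s$ applications of the claim
give a set larger than $A$ with boundary at most $n$, which is impossible.

Let $X_i$ be the $i$th column of $X$. Let $m_i$ be the number of points $x$ with
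first coordinate $i$ such that $X$ is not constant on $x+Q_{2\rho}$. Since
$\sum|X_i|\ge cn^2$ and $\sum m_i\le Cn$, some nonempty column has
$|X_i|\ge c'n\,m_i$, where $c'=c/C$. For this column $m_i\ge1$. Also
$|X_i|\le Cn$ by Lemma~\ref{lem:basic}(b), so $m_i$ is bounded.

Form $X'$ by duplicating this column and shifting the later columns to the
right. The volume grows by $|X_i|\ge c'n$. Outside the columns
$i-\rho+1,\dots,i+\rho$, the values of $\epsilon_{X'}$ are values of
$\epsilon_X$ at distinct points. Those $2\rho$ columns contribute at most
$2\rho k\,m_i$. This proves the claim.
\end{proof}

\subsection{Averaging}

Say that $x$ is \emph{$r$-modelled} if $A$ agrees on $x+Q_r$ with some model.
The next proof uses the standard device of smoothing a set and passing to
level sets.

\begin{proposition}[Local models]\label{prop:modelled}
For each $r$, at most $K$ points of $\Z^2$ fail to be $r$-modelled.
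\end{proposition}

\begin{proof}
Call $x$ \emph{$R$-good} if for each $j$ there is $b_j\in B_j$ such that $A+B_j$
and $A+b_j$ agree on $x+Q_R$. For the corresponding direction set $G$, we then
have $a+G\subset A$ for all $a\in A\cap(x+Q_{R-\rho})$.

If $R$ is large in terms of $r$, every $R$-good point is $r$-modelled. Otherwise
there would be counterexamples with $R\to\infty$. Translate them to the origin
and pass to a pointwise convergent subsequence with a single $G$. By
Lemma~\ref{lem:add} the limit is a model, and it eventually agrees with the
counterexamples on $Q_r$, a contradiction.

It remains to count the points that are not $R$-good. Let $f(x)$ be the average
of $\one_A$ over $x+Q_R$, and put
$$\partial f=\sum_j\sum_x\Bigl(\max_{b\in B_j}f(x-b)-f(x)\Bigr)
=\int_0^1\partial\{f>t\}\,dt.$$
Each set $\{f>t\}$ with $0\le t<1$ contains every $x$ with $x+Q_R\subset A$, so
it has at least $|A|-Cn$ points. Lemma~\ref{lem:stretch} gives
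$\partial f\ge n-K$.

On the other hand, $\max_{b\in B_j}f(x-b)$ is at most the average of
$\one_{A+B_j}$ over $x+Q_R$. If $x$ is not $R$-good, then for some $j$ it is
smaller by at least $1/|Q_R|$. Summing over $j$ and $x$ gives
$$\partial f\le n-\frac{\#\{x:x\text{ is not $R$-good}\}}{|Q_R|}.$$
So at most $K|Q_R|$ points are not $R$-good.
\end{proof}

\subsection{Peeling}

Convex corners are compatible with Proposition~\ref{prop:modelled}, so they have
to be counted separately. Fix $\nu\in\NN$. Join two points of $A$ if their
difference lies in $Q_{2\rho}\cap\ker\nu$, and call the resulting components
\emph{$\nu$-rows}. A point $a\in A$ is \emph{exposed} if it maximizes $\nu$ on
$A\cap(a+Q_{r_0})$.

\begin{lemma}[Peeling]\label{lem:peel}
At most $K$ of the $\nu$-rows contain an exposed point.
\end{lemma}

\begin{proof}
If an exposed point is $(r_0+2\rho)$-modelled, then by
Lemma~\ref{lem:models}(a) the points joined to it are exposed too. So, by
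Proposition~\ref{prop:modelled}, all but boundedly many of the rows in question
consist entirely of exposed points. Let $Y$ be the union of the entirely
exposed rows, and let $s$ be their number.

Let $F_j$ be the set of maximizers of $\nu$ on $B_j$. We claim that $Y+F_j$ is
disjoint from $(A\setminus Y)+B_j$. Suppose $y+b=a+b'$ with $y\in Y$,
$b\in F_j$, $a\in A$ and $b'\in B_j$. Then $a-y\in Q_{2\rho}$ and
$\nu(a)\ge\nu(y)$. As $y$ is exposed, $\nu(a)=\nu(y)$. So $a$ is in the row of
$y$, and $a\in Y$. The claim gives
$$\partial(A\setminus Y)\le n-\sum_j\bigl(|Y+F_j|-|Y|\bigr).$$
Every term of the sum is nonnegative. Some $F_j$ contains distinct points
$b,b+h$. If $y$ is the last point of a row of $Y$ in the direction $h$, then
$y+h\notin Y$. So the term for this $j$ is at least $s$, and
$\partial(A\setminus Y)\le n-s$. But $|Y|\le Cn$ by Lemma~\ref{lem:basic}(a),
so Lemma~\ref{lem:stretch} bounds $s$.
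\end{proof}

\begin{proposition}[Straightness]\label{prop:straight}
For each $r$, the set $A$ is $r$-straight at all but at most $K$ points.
\end{proposition}

\begin{proof}
Take $r'$ from Lemma~\ref{lem:models}(b), and discard the boundedly many points
that are not $(r+d+r'+r_0)$-modelled. If $A$ is not $r$-straight at a remaining
point $x$, then neither is its model. So for some $\nu\in\NN$, the box
$x+Q_{r'}$ contains an exposed endpoint of a $\nu$-row of $A$. By
Lemma~\ref{lem:peel} there are boundedly many such endpoints.
\end{proof}

\section{Shapes}\label{sec:shapes}

A \emph{progression} is a set $\{x,x+g,\dots,x+(s-1)g\}$ with $g\in\DD$ and
$s\ge1$.

\begin{proposition}[Form of maximal sets]\label{prop:form}
For each $u\in\Z^2$ there is $K$ such that, for every maximal $A$, the set
$Y=(A+u)\setminus A$ is a union of at most $K$ progressions.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:models}(c) to a box containing $u$, and put $r=r''+d$.
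Call a point \emph{ordinary} if it is $r$-modelled and $A$ is $r$-straight
there. By Propositions~\ref{prop:modelled} and~\ref{prop:straight}, boundedly
many points are not ordinary.

Let $y\in Y$ be ordinary, with $A$ being $(r,g)$-straight at $y$. Then
$y+g\in Y$, and $A$ is $(r'',g)$-straight at $y+g$. If $y+g$ is ordinary, its
step must be parallel to $g$. Otherwise Lemma~\ref{lem:models}(c) would make $A$
constant on $\{y+g,\,y+g-u\}$, contrary to $y+g\in Y$. So $A$ is
$(r,g)$-straight at $y+g$, and we can continue. Since $Y$ is finite, we
eventually reach a point of $Y$ that is not ordinary.

Thus $Y$ is covered by the maximal progressions in $Y$ through its non-ordinary
points. There are at most $|\DD|$ of these through each such point.
\end{proof}

To a finite set $A$ we attach the sets
$$E^-=A\setminus(A+\E_1),\quad E^+=(A+\E_1)\setminus A,\quad
F=A\triangle(A+\E_2),\quad D_j=(A+B_j)\setminus A.$$
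Removing one progression from another leaves at most two progressions. So for
maximal $A$, each of the attached sets is a \emph{disjoint} union of at most
$K$ progressions. We fix this $K$.

\begin{definition}
A \emph{shape} $\omega$ assigns a list of at most $K$ steps to each of the
symbols $E^-,E^+,F,D_1,\dots,D_k$. A \emph{parameter} $p$ for $\omega$ gives an
initial point and a length for each listed step. The \emph{domain}
$\Dom(\omega)$ consists of those $p$ for which the resulting progressions are
disjoint decompositions of the sets attached to some finite set $A=\omega(p)$.
\end{definition}

There are finitely many shapes, and every maximal set has the form $\omega(p)$.

\begin{lemma}[Linear boundary, quadratic volume]\label{lem:linquad}
The set $\Dom(\omega)$ is first-order definable in $(\Z,+,<)$. On it,
$\partial\,\omega(p)$ is a linear function of $p$, and $|\omega(p)|$ is a
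polynomial of degree at most two with rational coefficients.
\end{lemma}

\begin{proof}
Membership in a progression with a fixed step is definable in terms of $p$. A
point $x$ lies in $A$ exactly when, for some $s\ge0$, we have $x-s\E_1\in E^-$
and $x-s'\E_1\notin E^+$ for $0\le s'<s$. So $p$ defines a unique candidate for
$A$. It is a first-order condition that this candidate be bounded and have the
prescribed attached sets, and that the progressions in each list be disjoint.

The boundary is $\sum_j|D_j|$, which is a sum of lengths. Adding up horizontal
runs gives
\begin{equation}\label{eq:area}
|A|=\sum_{x\in E^+}x_1-\sum_{x\in E^-}x_1.
\end{equation}
The sum of the first coordinates over a progression is quadratic in its initial
point and length.
\end{proof}

\section{Picking out the best shape}\label{sec:best}

Duchin and Shapiro compare shapes whose areas differ by a linear function. We
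do not yet know that our shapes have comparable proportions, so we use the
following lemma, which applies to any quadratic. The exchange in its proof is
familiar from integer quadratic programming \cite{lok}. Quasi-polynomial optima
for definite forms appear in \cite{GV}.

\begin{lemma}[Optimizing over polyhedral families]\label{lem:opt}
Let $P(n)\subset\Z^M$ be a polyhedral family of finite sets, and let $q$ be a
rational polynomial of degree at most two. There are finitely many affine maps
$\varphi:\Q\to\Q^M$ such that, whenever $P(n)\neq\emptyset$, the maximum of $q$
on $P(n)$ is attained at one of the points $\varphi(n)$.
\end{lemma}

\begin{proof}
We may treat the pieces of a finite union separately. After fixing residue
classes for $p$ and $n$ and rescaling, we may assume that
$$P(n)=\{p\in\Z^M:a_i\cdot p\le b_i(n)\text{ for all }i\},$$
with finitely many integer vectors $a_i$ and integer affine functions $b_i$.

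Let $q_2$ be the quadratic part of $q$. For each set $J$ of indices, fix a basis
of the lattice $\Lambda_J=\{v\in\Z^M:a_i\cdot v=0\text{ for }i\in J\}$. If $q_2$
is not negative definite on $\Lambda_J$, also fix a nonzero $v_J\in\Lambda_J$
with $q_2(v_J)\ge0$, which exists because $q_2$ is rational. Let $T$ exceed
$|a_i\cdot v|$ for all $i$ and all of these finitely many vectors $v$.

Let $p$ be the lexicographically last maximizer in $P(n)$, and put
$$J=\{i:b_i(n)-a_i\cdot p<T\}.$$
Then $p\pm v\in P(n)$ for each vector $v$ chosen in $\Lambda_J$. If $v_J$
existed, the inequality $q(p+v_J)+q(p-v_J)\ge2q(p)$ would make both $p\pm v_J$
maximizers, and one of them comes after $p$. So $q_2$ is negative definite on
$\Lambda_J$. For each basis vector $v$, the inequalities $q(p\pm v)\le q(p)$ give
$|\nabla q(p)\cdot v|\le|q_2(v)|$.

The numbers $b_i(n)-a_i\cdot p$ for $i\in J$, and $\nabla q(p)\cdot v$ for $v$
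in the basis, are thus bounded and have bounded denominators. So they take
finitely many values. Prescribing them gives a linear system for $p$ whose right
side is affine in $n$. It has at most one solution, because the difference of
two solutions lies in $\Lambda_J\otimes\Q$ and is $q_2$-orthogonal to it. Hence
$p$ is one of finitely many affine functions of $n$.
\end{proof}

\begin{proposition}[Winning shapes]\label{prop:win}
There is $N$ such that each residue class modulo $N$ has a shape $\omega$ and an
affine map $\varphi$ with the following property. For all large $n$ in the
class, $\varphi(n)\in\Dom(\omega)$, and the set $A_n=\omega(\varphi(n))$ satisfies
$\partial A_n\le n$ and $|A_n|=V(n)$.
\end{proposition}

\begin{proof}
Start with any set of size $V(n)$ and boundary at most $n$. It is maximal.
Shortening a gap of more than $2\rho$ empty rows or columns to exactly $2\rho$
changes neither volume nor boundary. By Lemma~\ref{lem:basic}(b), we may
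therefore take the set inside $Q_{Cn}$. So, for a suitable $C$, the number
$V(n)$ is the maximum of $|\omega(p)|$ over all shapes $\omega$ and all $p$ in
$$P_\omega(n)=\{p\in\Dom(\omega):\partial\,\omega(p)\le n,\ \|p\|_\infty\le Cn\}.$$

By Lemmas~\ref{lem:linquad} and~\ref{lem:opt}, the maximum is attained by one of
finitely many candidates $\omega(\varphi(n))$. For each candidate, the condition
$\varphi(n)\in P_\omega(n)$ is eventually periodic in $n$. Let $N$ be a common
period. On each residue class we are then comparing a fixed finite list of
polynomials in $n$, and one of them is eventually the largest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:win}, for large $n\equiv r\pmod N$ the function $V(n)$
is a rational polynomial of degree at most two. Its leading coefficient is
$1/(4w)$, by Theorem~\ref{thm:asym}(a). Completing the square gives
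\begin{equation}\label{eq:V}
V(n)=\frac{(n-\gamma_r)^2}{4w}-\beta_r.
\end{equation}
The formula for $\Phi$ now follows from Lemma~\ref{lem:basic}(c).
\end{proof}

\section{Optimal sets tracking close to the Wulff polygon}\label{sec:track}

\begin{lemma}[Tracking]\label{lem:track}
There is $C$ such that for every $n$ there is a set $A_n$ with $|A_n|=V(n)$,
$\partial A_n\le n$, and
$$\Bigl(\frac n{2w}-C\Bigr)W_0\cap\Z^2\subset A_n\subset\Bigl(\frac n{2w}+C\Bigr)W_0.$$
\end{lemma}

\begin{proof}
It is enough to show that every infinite sequence of values of $n$ has a
subsequence on which a single $C$ works. So we may take $A_n=\omega(\varphi(n))$
as in Proposition~\ref{prop:win}, with $\omega$ and $\varphi$ fixed. By
Theorem~\ref{thm:asym}(b), after passing to a further subsequence there is a
translate $P$ of $W/(2w)$ with
\begin{equation}\label{eq:close}
|A_n\triangle(nP\cap\Z^2)|=o(n^2).
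\end{equation}
Let $Z_n$ be the set of $x$ such that $A_n$ is not constant on $x+Q_1$. The
progressions in $E^\pm$ and $F$ depend affinely on $n$. Hence $Z_n$ is at bounded
Hausdorff distance from $n\Gamma$, where $\Gamma$ is a fixed finite union of
segments and points.

We claim that each segment of positive length in $\Gamma$ lies on the boundary
of $P$. If not, some disc disjoint from that boundary meets $\Gamma$ in exactly
a diameter. Shrink the disc slightly and dilate it by $n$. Outside a strip of
bounded width, $A_n$ is constant on each half of the dilated disc, and by
\eqref{eq:close} the two values agree. The strip contains at least $cn$ points
of $Z_n$ in its middle half. For any fixed $r$ and large $n$, one such point $x$
is $r$-modelled, by Proposition~\ref{prop:modelled}. Choose $h$ transverse to
the strip in the direction set of the model. Within $x+Q_1$ there are points
$y\in A_n$ and $z\notin A_n$. Then $y+sh\in A_n$ and $z-sh\notin A_n$ for
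$s\ge0$, as long as these points lie in $x+Q_r$. For large $r$, this puts both
values outside the strip, a contradiction.

By the claim and \eqref{eq:close}, $A_n$ agrees with $nP\cap\Z^2$ except within
bounded distance of the boundary of $nP$ and of finitely many points $n\gamma$,
with $\gamma$ off the boundary of $P$. If $\gamma$ is inside $P$, a discrepancy
near $n\gamma$ would be a bounded hole. Its lexicographically first point would
be addable for the direction set with $b_j=\max B_j$, contrary to
Lemma~\ref{lem:add}. If $\gamma$ is outside $P$, the discrepancy is a bounded
island. Translate each island to within bounded distance of $nP$, keeping it
more than $2\rho$ away from the rest of the set in the sup norm. This changes
neither volume nor boundary. A final lattice translation gives the inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Fix $\nu\in\NN$, and order $\Z^2$ first by $\nu$ and then along the lines
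parallel to $\ker\nu$. Given $m\ge1$, let $n=\Phi(m)$, so that
$V(n-1)<m\le V(n)$. Obtain $A^m$ from the set $A_n$ of Lemma~\ref{lem:track} by
deleting its last $V(n)-m$ points. By Lemma~\ref{lem:basic}(c), $A^m$ is optimal.

By \eqref{eq:V}, only $O(n)$ points have been deleted. The inner polygon in
Lemma~\ref{lem:track} has a side with normal $\nu$, and each lattice line
parallel to that side and just inside it carries at least $cn$ points of the
polygon. So the deletion reaches only a bounded depth. Thus $A^m$ satisfies the
inclusions of Lemma~\ref{lem:track} with a larger $C$. Since
$n/(2w)=\sqrt{m/w}+O(1)$, this proves the first statement.

Let $m<m'$. If $\Phi(m)=\Phi(m')$, then $A^m\subset A^{m'}$ by construction. If
$\Phi(m')\ge\Phi(m)+L$, where $L$ is a fixed integer larger than $4wC$, then
$A^m\subset A^{m'}$ by the inclusions. So the sets with $\Phi(m)$ in a given
residue class modulo $L$ form a chain. Each chain is finite or exhausts $\Z^2$,
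so its members are initial segments of one ordering.
\end{proof}

\section{Applications, remarks, and questions}

\subsection{Sumsets}

Let $B\subset\Z^2$ be any finite set not contained in a line. Translate it to
contain $0$. In minimizing $|A+B|$ we may assume that $A$ lies in the subgroup
generated by $B$, since pieces in other cosets can be moved there and kept far
apart. So Ruzsa's \emph{impact function} $\min_{|A|=m}|A+B|$ equals $m+\Phi(m)$
for the vertex boundary of $B$ in that subgroup. For large $m$ it is given
exactly by Theorem~\ref{thm:main}.

\subsection{F\o lner functions}

\begin{corollary}
For every generating set of $\Z^2$ and either boundary, the F\o lner function
$f(s)=\min\{|A|:A\ne\emptyset,\ \partial A\le|A|/s\}$, $s=1,2,\dots$, is
eventually a quasi-polynomial.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:basic}(c) gives $f(s)=s\cdot\min\{n\ge1:V(n)\ge sn\}$. On a
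residue class, \eqref{eq:V} turns the condition into $n/(4w)+a-s\ge b/n$, with
$a,b$ rational constants. The left side lies in a fixed discrete subgroup of
$\Q$. So for large $n$ the condition says that the left side is positive (if
$b>0$) or nonnegative (if $b\le0$). The least such $n$ is eventually quasi-linear
in $s$.
\end{proof}

\subsection{Fluctuations}

Theorem~\ref{thm:chains} does not apply to all optimal sets. In the triangular
and square grids, optimal sets of size $m$ can differ from the Wulff polygon in
order $m^{3/4}$ points \cite{schmidt,MPS}. This lower bound holds in every
undirected Cayley graph of $\Z^2$.

\begin{proposition}
If $S=-S$, there are optimal sets $A$ of arbitrarily large size $m$ such that
$|A\triangle(P\cap\Z^2)|\ge cm^{3/4}$ for every translate $P$ of every dilate of $W$.
\end{proposition}

\begin{proof}
Since $V(n)\sim n^2/(4w)$, there are arbitrarily large $n$ with
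$V(n)-V(n-1)\ge n/(4w)$. Take such an $n$, and take $A_n$ from
Lemma~\ref{lem:track}. Apply Proposition~\ref{prop:straight} with $r$ much larger
than the constant of that lemma. Along the middle half of a side of
$\frac n{2w}W_0$, the step at a straight point must be parallel to the side,
since $A_n$ is full on one side and empty on the other. So the $i$th side has a
stretch of length at least $cn$ along which $A_n$ is periodic, with a step $g_i$
that we orient counterclockwise.

Let $e_i$ be the contribution of one period to $\sum_x\epsilon_{A_n}(x)$. It is
a bounded integer, and it is positive because the graph is connected and
undirected. The polygon $W$ is centrally symmetric, so it has at least four
sides. Hence there are bounded integers $a_i$, not all zero, with
$\sum a_ig_i=0$ and $\sum a_ie_i=0$.

For an integer $\delta$ with $|\delta|\le\sqrt n$, insert $\delta a_i$ periods
into the $i$th stretch, or remove periods if this number is negative. Translate
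the intervening parts of the boundary accordingly. They close up to bound a set
$A(\delta)$ with $\partial A(\delta)=\partial A_n$. By \eqref{eq:area},
$|A(\delta)|$ is a polynomial in $\delta$ of degree at most two, with bounded
quadratic coefficient. Since $|A(\pm1)|\le|A(0)|$, the linear coefficient is
bounded too. So $|A(\delta)|\ge V(n)-C\delta^2$. For
$\delta=\lfloor\eta\sqrt n\rfloor$ with $\eta>0$ small, this exceeds $V(n-1)$,
and $A(\delta)$ is optimal.

Up to a strip of bounded width, $A(\delta)$ fills the convex polygon whose side
vectors are those of $\frac n{2w}W$ plus $\delta a_ig_i$. The $a_i$ take both
signs. So for any $P$, some side of this polygon is displaced by at least
$c\delta$ from the corresponding side of $P$. Its sides have length at least
$cn$, so the symmetric difference has at least $c\delta n-O(n)$ points. This has
order $n^{3/2}$, that is, $m^{3/4}$.
\end{proof}

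\subsection{Open questions}

\subsubsection{Higher rank}

Lemma~\ref{lem:stretch} says that changing the volume by the size of the
boundary saves only a bounded amount of boundary. This is special to the plane.
In $\Z^3$ one expects whole curves of exceptional points.

\begin{question}
For $\Z^3$ with arbitrary generators, do finitely many orderings supply optimal
sets of every size?
\end{question}

\subsubsection{Other periodic graphs}

In the honeycomb graph $\Phi$ is not monotone, so deleting a last point no longer
reaches every size at no cost.

\begin{question}
Does every connected, locally finite, doubly periodic graph have a formula like
that of Theorem~\ref{thm:main}, after restricting $m$ to residue classes?
\end{question}

\subsubsection{Periods and orderings}

\begin{question}
How do the period $N$ and the least number of orderings in
Theorem~\ref{thm:chains} depend on $S$? For which $S$ is one ordering enough?
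\end{question}

\end{document}
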